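\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,lmodern,enumerate,float,cite,tikz}
\usepackage{microtype}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\lpt}{lpt}
\DeclareMathOperator{\lct}{lct}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\begin{document}
\title{A Short Proof of the Rautenbach--Sereni Bounds\\ for Longest Path and Cycle Transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a graph $G$ on $n$ vertices, let $\lpt(G)$ and $\lct(G)$ denote the least number of
vertices needed to meet all longest paths and all longest cycles of $G$, respectively.
We give short elementary proofs that
\begin{itemize}
\item $\lpt(G)\le\left\lceil\frac n5\right\rceil$ for connected $G$,
\item $\lct(G)\le\left\lceil\frac{n+1}5\right\rceil$ for $2$-connected $G$, and
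\item both bounds can be replaced by $2$ when $G$ is also a circular arc graph.
\end{itemize}
For every $n$, these statements imply the three main results of Rautenbach and Sereni,
whose bounds are $\bigl\lceil\frac n4-\frac{n^{2/3}}{90}\bigr\rceil$,
$\bigl\lceil\frac n3-\frac{n^{2/3}}{36}\bigr\rceil$, and $3$.
All three proofs start from a maximal connected set of vertices that is avoided by some
longest path or cycle.
\end{abstract}

\section{Introduction}
In a connected graph, no two longest paths are disjoint: otherwise, link them by a path and
keep the longer part of each to obtain a longer path. The same argument, with two disjoint
linking paths, applies to the longest cycles of a $2$-connected graph.
Gallai~\cite{ga} asked whether a single vertex always meets all longest paths of a connected
graph. Walther~\cite{wa} found a counterexample, and a recent preprint of Wang and
Zhao~\cite{wazh} shows that $\Omega(\log n)$ vertices may be needed in a graph of order $n$.

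Graphs in this note are finite and simple. A \emph{transversal} of a family of subgraphs of a
graph $G$ is a set of vertices that meets each member of the family. We write $\lpt(G)$ and
$\lct(G)$ for the least size of a transversal of the longest paths and of the longest cycles of
$G$, respectively. A set $D$ of vertices is \emph{connected} if it is non-empty and $G[D]$ is
connected, and $N(D)$ is the set of vertices outside $D$ with a neighbor in $D$.

Rautenbach and Sereni~\cite{rase} proved that
\begin{equation}\label{eq:rs}
\lpt(G)\le\left\lceil\frac n4-\frac{n^{2/3}}{90}\right\rceil
\qquad\text{and}\qquad
\lct(G)\le\left\lceil\frac n3-\frac{n^{2/3}}{36}\right\rceil
\end{equation}
for connected and for $2$-connected graphs $G$ of order $n$, respectively, and that three
vertices suffice if $G$ is also a circular arc graph. For~\eqref{eq:rs}, they cover most of a
counterexample by four or three disjoint paths, and bound the matchings between these paths by
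extracting crossing and parallel edges.
Sublinear bounds on both parameters came later: $O(n^{3/4})$ by Long, Milans, and
Munaro~\cite{lomimu}, $O(n^{2/3})$ by Kierstead and Ren~\cite{kire}, and $\sqrt{8n}$ by Norin,
Steiner, Thomass\'e, and Wollan~\cite{nostthwo}. The first two proofs remove small separators
repeatedly and then adjust the length of an auxiliary cycle. The tools of the third paper
include a transversal cycle and a decomposition theorem of Robertson and Seymour.
These bounds are much stronger than~\eqref{eq:rs}, and than ours, for large $n$.
They do not give~\eqref{eq:rs} for all $n$; for instance, $\sqrt{8n}>n/4$ when $n<128$.

Our aim is a simple proof of~\eqref{eq:rs} that treats all orders at once. We obtain the
bounds $\lceil n/5\rceil$ and $\lceil (n+1)/5\rceil$. They imply~\eqref{eq:rs}, because
$n^{2/3}\le n$ gives
\[
\frac n4-\frac{n^{2/3}}{90}\ge\frac{43n}{180}>\frac n5\quad(n\ge1)
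\qquad\text{and}\qquad
\frac n3-\frac{n^{2/3}}{36}\ge\frac{11n}{36}>\frac{n+1}5\quad(n\ge3).
\]
The theorem on circular arc graphs follows from the same lemma. Apart from the two
intersection properties above, we use only K\"onig's theorem~\cite{ko}: in a bipartite graph,
the largest size of a matching equals the least size of a set of vertices meeting all edges.

\section{Results}
Everything rests on the following lemma, in which lengths play no role.
Enlarging a component of the complement of a subgraph as far as possible is a classical way of
finding non-separating paths and cycles; see Tutte~\cite{tu} and Thomassen and
Toft~\cite{thto}. We apply this device to an intersecting family.
K\"onig's theorem was already used to build transversals in~\cite{rase}.

\begin{lemma}\label{lem}
Let $\mathcal F$ be a family of pairwise intersecting connected subgraphs of a connected graph
$G$, and suppose that its smallest transversal has size $\tau\ge2$. Then there are a member $L$
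of $\mathcal F$ and a connected set $D$ disjoint from $L$ such that, with $N=N(D)$,
\begin{enumerate}[(a)]
\item $L$ contains $N$,
\item every member of $\mathcal F$ contains $N$ or uses an edge between $N$ and $D$, and
\item $\abs N\ge\tau$, and there is a matching of $\tau-1$ edges between $N$ and $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $\tau\ge2$, each vertex is avoided by some member of $\mathcal F$. So we may choose a
connected set $D$ that is maximal subject to being avoided by some member of $\mathcal F$.
Let $L$ be such a member. Since $G$ is connected, $N\ne\emptyset$.

A member that avoids $D$ contains every $x\in N$, as otherwise it would avoid the larger
connected set $D\cup\{x\}$. A member that meets $D$ also meets $L$, so it uses an edge leaving
$D$. This proves (a) and (b).

By (b), the set $N$ is a transversal, so $\abs N\ge\tau$. Again by (b), if a set $S$ of
vertices meets all edges between $N$ and $D$, then $S$ together with one vertex of $N$ is a
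transversal, so $\abs S\ge\tau-1$. K\"onig's theorem now gives the matching.
\end{proof}

It remains to count the vertices of $L$. We use the familiar fact that a detour through $D$
cannot be longer than the piece of $L$ that it replaces. Arguments of this kind appear
in~\cite{cher} and, for transversals, in~\cite{lomimu,kire,nostthwo}.

\begin{theorem}\label{thm:paths}
Every connected graph $G$ on $n$ vertices satisfies $\lpt(G)\le\left\lceil\frac n5\right\rceil$.
\end{theorem}
\begin{proof}
We may assume that $\tau=\lpt(G)\ge2$. Apply Lemma~\ref{lem} to the longest paths of $G$, and
let $x_1,\dots,x_k$ be the vertices of $N$ in their order along $L$. By (c), we have $k\ge\tau$,
and we can pick a neighbor $y_i\in D$ of each $x_i$ so that at least $\tau-1$ of the $y_i$ are
distinct. In particular, $\abs D\ge\tau-1$.

Fix a spanning tree $T$ of $G[D]$. For $1\le i\le k$, let $T_i$ be the path in $T$ from $y_i$ to
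$y_{i+1}$, where $y_{k+1}=y_1$, and let $t_i\ge1$ be its number of vertices. The paths
$T_1,\dots,T_k$ form a closed walk through at least $\tau-1$ vertices. This walk uses at least
$\tau-2$ different edges, each at least twice because $T$ is a tree. Hence
\begin{equation}\label{eq:tour}
\sum_{i=1}^k(t_i+1)=2k+\sum_{i=1}^k(t_i-1)\ge2\tau+2(\tau-2)=4\tau-4.
\end{equation}

For $i<k$, at least $t_i$ vertices of $L$ lie strictly between $x_i$ and $x_{i+1}$, since
replacing them by $T_i$ yields a path; see Figure~\ref{fig}. For the same reason, at least
$t_k$ vertices of $L$ come after $x_k$. Finally, some vertex of $L$ comes before $x_1$, since
otherwise $y_1$ would extend $L$. Counting these vertices, the $x_i$, and the vertices of $D$,
we obtain
\[
n\ge1+\sum_{i=1}^k(t_i+1)+\abs D\ge5\tau-4.
\]
Thus $\tau\le\left\lfloor\frac{n+4}5\right\rfloor=\left\lceil\frac n5\right\rceil$.
\end{proof}

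\begin{figure}[H]
\begin{center}
\begin{tikzpicture}[vertex/.style={circle,fill=black,inner sep=0mm,minimum size=4.5pt}]
\draw[fill=black!6] (0,2) ellipse (5 and 0.95);
\node at (5.5,2) {$D$};
\node at (6.2,0) {$L$};
\draw[very thick] (-5.7,0)--(-1.3,0)--(-1.3,1.8)--(1.3,1.8)--(1.3,0)--(5.7,0);
\draw[dashed] (-1.3,0)--(1.3,0);
\draw (-3.6,0)--(-3.6,1.8);
\draw (3.6,0)--(3.6,1.8);
\node[vertex,label=below:$x_1$] at (-3.6,0) {};
\node[vertex,label=below:$x_i$] at (-1.3,0) {};
\node[vertex,label=below:$x_{i+1}$] at (1.3,0) {};
\node[vertex,label=below:$x_k$] at (3.6,0) {};
\node[vertex,label=above:$y_1$] at (-3.6,1.8) {};
\node[vertex,label=above:$y_i$] at (-1.3,1.8) {};
\node[vertex,label=above:$y_{i+1}$] at (1.3,1.8) {};
\node[vertex,label=above:$y_k$] at (3.6,1.8) {};
\node[above] at (0,1.8) {$T_i$};
\end{tikzpicture}
\end{center}
\caption{Rerouting $L$ through $T_i$.}\label{fig}
\end{figure}

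\noindent For cycles the count is the same, except that the extra vertex before $x_1$ is lost.

\begin{theorem}\label{thm:cycles}
Every $2$-connected graph $G$ on $n$ vertices satisfies
$\lct(G)\le\left\lceil\frac{n+1}5\right\rceil$.
\end{theorem}
\begin{proof}
We may assume that $\tau=\lct(G)\ge2$. Apply Lemma~\ref{lem} to the longest cycles of $G$, list
$N$ as $x_1,\dots,x_k$ in cyclic order along $L$, and put $x_{k+1}=x_1$. Choose $y_i$, $T_i$, and
$t_i$ as before, so that \eqref{eq:tour} holds and $\abs D\ge\tau-1$. Since $k\ge2$, we have
$x_i\ne x_{i+1}$, so replacing the interior of the segment of $L$ from $x_i$ to $x_{i+1}$ by
$T_i$ yields a cycle. This interior therefore has at least $t_i$ vertices, and
\[
n\ge\sum_{i=1}^k(t_i+1)+\abs D\ge5\tau-5.
\]
Thus $\tau\le\left\lfloor\frac{n+5}5\right\rfloor=\left\lceil\frac{n+1}5\right\rceil$.
\end{proof}

This completes the proof of~\eqref{eq:rs}. We close with circular arc graphs, that is,
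intersection graphs of arcs of a circle. Balister, Gy\H{o}ri, Lehel, and Schelp~\cite{bagylesh}
stated that $\lpt(G)=1$ for every connected graph $G$ in this class. Rautenbach and
Sereni~\cite{rase} pointed out a gap in the argument and proved the bound $3$ for paths and for
cycles. Joos~\cite{jo} later closed the gap, so the part of the next theorem that concerns paths
is weaker than what is known. Lemma~\ref{lem} handles paths and cycles together.

\begin{theorem}\label{thm:arcs}
Every connected circular arc graph $G$ satisfies $\lpt(G)\le2$, and every $2$-connected one
satisfies $\lct(G)\le2$.
\end{theorem}
\begin{proof}
Let $\mathcal F$ be the family of longest paths or of longest cycles, respectively. We may
assume that no single vertex is a transversal, and take $L$, $D$, and $N$ from Lemma~\ref{lem}.
Represent each vertex $v$ by a closed arc $A_v$. Observe that
\begin{equation}\label{eq:insert}
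\text{if $M\in\mathcal F$ uses the edge $uv$ and $A_w$ meets $A_u\cap A_v$, then $w\in V(M)$,}
\end{equation}
as otherwise $w$ could be inserted between $u$ and $v$.

Let $U=\bigcup_{y\in D}A_y$, a connected subset of the circle. Each $x\in N$ is incident with an
edge $xx'$ of $L$, and $A_x\cap A_{x'}$ is disjoint from $U$ by~\eqref{eq:insert}. So $U$ is a
proper arc, and $A_x\not\subseteq U$ for all $x\in N$. Consequently, $A_x\cap U$ is the union of
an initial and a final segment of $U$, either of which may be empty. Choose $a\in N$ with the
largest initial segment and $b\in N$ with the largest final segment. Then
$A_x\cap U\subseteq A_a\cup A_b$ for all $x\in N$.

Let $M\in\mathcal F$. If $M$ contains $N$, then it contains $a$. Otherwise, by
Lemma~\ref{lem}(b), it uses an edge $xy$ with $x\in N$ and $y\in D$. The non-empty set
$A_x\cap A_y$ lies in $A_a\cup A_b$, so $M$ contains $a$ or $b$ by~\eqref{eq:insert}.
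Hence $\{a,b\}$ is a transversal of $\mathcal F$.
\end{proof}

\end{document}
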